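\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newcommand{\pr}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Unambiguously Efficient Random Allocation\\ without Bounded Invariance or Neutrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heo, Manjunath, and Alva show that hierarchies of monarchies and diarchies are the only random allocation mechanisms that are unambiguously efficient, strategy-proof, non-bossy, neutral, and boundedly invariant. They ask whether bounded invariance is redundant with more than three agents. We prove that it is. We then drop neutrality as well and characterize the mechanisms that satisfy the first three properties alone. These combine trading cycles with co-owned objects, and they admit forms of brokerage that no deterministic mechanism has. None of them gives an agent a lottery over more than two objects.

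\bigskip\noindent
{\it JEL} classification: C70, D47, D61.
\end{abstract}

\section{Introduction}

A designer who insists on efficiency and truthful reporting would like to know which mechanisms are left to choose from. For the allocation of indivisible objects without lotteries, the answer came in stages. Svensson (1999) showed that strategy-proofness, non-bossiness, and neutrality leave only the serial dictatorships. P\'apai (2000) gave up neutrality and, with efficiency and a condition on reallocation, obtained hierarchical exchange, in which agents own objects and trade them. Pycia and \"Unver (2017) removed her additional condition. They found that an object may also be \emph{brokered}: one agent determines who receives it but cannot claim it for herself. Their class includes exceptional three-agent mechanisms, which Bade (2020) calls braids.

With lotteries, one must first say what efficiency means for a mechanism that sees only rankings. Bogomolnaia and Moulin (2001) rule out improvements in the sense of stochastic dominance. Heo, Manjunath, and Alva (2024), henceforth HMA, follow Gibbard (1977) in requiring Pareto efficiency for every profile of utilities consistent with the rankings. They call this \emph{unambiguous efficiency}. Their main theorem is the analogue of Svensson's, with serial dictatorships replaced by \emph{hierarchies of monarchies and diarchies}. It uses one further axiom, bounded invariance. HMA show that this axiom follows from the others when there are three agents, and leave the general case open. We know of no later answer.

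We make three contributions. First, we show that bounded invariance is redundant for any number of agents (Theorem~\ref{thm:neutral}).

Second, we take the random theory from the stage of Svensson to that of Pycia and \"Unver. We characterize all unambiguously efficient, strategy-proof, and non-bossy mechanisms (Theorem~\ref{thm:main}). The class is not obtained by simply inserting diarchies into trading cycles. One agent may co-own different objects with different partners. A broker may have to share the object she chooses. She may also pass her decision on to a deputy. Bounded invariance turns out to be exactly the requirement that there are no brokers (Corollary~\ref{cor:bi}).

Third, both theorems hold if efficiency is required only against trades between two agents. Ekici (2024) and Demeulemeester and Klaus (2025) obtain similar weakenings for top trading cycles and for trading cycles.

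From Pycia and \"Unver we borrow the idea of reading rights over an object off the profiles at which everyone ranks it first. From HMA we borrow two elementary tools, which we prove again in Lemma~\ref{lem:tools}.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:results} defines the mechanisms and states the results, and Section~\ref{sec:end} concludes. The proofs are in the appendices.

\section{The Model}\label{sec:model}

A \textbf{market} consists of finite sets $N$ of agents and $A$ of objects, and supplies $s\in(0,1]^A$ that sum to $n=|N|$. It is \textbf{integral} if every supply is one. Our theorems concern integral markets. The others arise after some agents have been served. An \textbf{allocation} $\pi$ gives each agent $i$ a lottery $\pi_i$ over $A$, with $\sum_i\pi_{ia}=s_a$ for each $a$. An agent \textbf{holds} an object if she receives it with positive probability, and \textbf{gets} it if she receives it with probability one.

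Each agent $i$ has a linear order $P_i$ over $A$. We write $\pr{x,y,\dots}$ for any order that begins with the listed objects. A lottery \textbf{dominates} another at $P_i$ if it puts at least as much probability on every upper contour set of $P_i$. An agent is \textbf{worse off} at $\pi'$ than at $\pi$ if $\pi_i\ne\pi_i'$ and $\pi_i$ dominates $\pi_i'$.

An allocation $\pi$ is \textbf{unambiguously efficient} if every $\pi'\neq\pi$ makes some agent worse off. It is \textbf{bilaterally efficient} if this is true of every $\pi'$ that changes the lotteries of exactly two agents.

\section{Incentives and Efficiency}\label{sec:results}

\subsection{Properties of Mechanisms}

A \textbf{mechanism} $\varphi$ maps preference profiles to allocations. It has an efficiency property if all of its allocations do. It is \textbf{strategy-proof} if $\varphi_i(P)$ always dominates $\varphi_i(P_i',P_{-i})$ at $P_i$. It is \textbf{non-bossy} if $\varphi_i(P)=\varphi_i(P_i',P_{-i})$ implies $\varphi(P)=\varphi(P_i',P_{-i})$. It is \textbf{neutral} if it commutes with permutations of the objects. It is \textbf{boundedly invariant} if an agent who reorders only objects that she ranks below $a$ changes nobody's probability of $a$.

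We call $\varphi$ \textbf{admissible} if it is bilaterally efficient, strategy-proof, and non-bossy.

\subsection{Trading Hierarchies}

Our mechanisms proceed in \textbf{steps}. A step gives some agents their final lotteries. We then remove these agents, reduce the supplies, and delete exhausted objects. An agent's favourite is always her best object among those left.

Two kinds of step come from HMA. A \textbf{monarch} receives her best lottery from the supply, taking as much as she can of each object in order of preference. In an integral market, two agents $p$ and $q$ with the same favourite $x$ may \textbf{split} it, with share $\alpha\in(0,1)$ for $p$. If their next choices are $y_p$ and $y_q$, then $p$ receives $\alpha x+(1-\alpha)y_p$ and $q$ receives $(1-\alpha)x+\alpha y_q$.

A \textbf{hierarchy of monarchies and diarchies} (HMD) serves at each step either a monarch or, if the market is integral, two diarchs. Diarchs get their favourites if these differ and otherwise split the common favourite. The choice of agents and shares may depend only on who was served at each earlier step and on how many objects each two of those agents hold in common. Theorem~1 of HMA states that, for $n\ge3$, a mechanism is unambiguously efficient, strategy-proof, non-bossy, neutral, and boundedly invariant if and only if it is an HMD.

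Without neutrality, rights attach to individual objects. A \textbf{title} to $x$ is a probability distribution $t_x$ over the agents with one or two agents in its support. These agents have a \textbf{stake} in $x$. They are its \textbf{owner} or its two \textbf{co-owners}. We require the following.
\begin{quote}
\textbf{(T)} If $p$ and $q$ co-own $x$, then in each titled object at least one of them has a stake. If $p$ also co-owns $y$ with an agent other than $q$, then $t_x(p)+t_y(p)>1$.
\end{quote}
Titles give rise to three kinds of step, each \textbf{ready} at the profiles described.
\begin{itemize}
\item \emph{Cycle.} One or more agents are arranged in a circle, and each one's favourite is owned by the next. They get their favourites.
\item \emph{Swap.} Agents $p$ and $q$ have different favourites, they co-own $p$'s favourite, and $p$ has a stake in $q$'s. They get their favourites.
\item \emph{Split.} Both co-owners of $x$ rank it first. They split it according to $t_x$.
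\end{itemize}

A \textbf{charter} for an integral market specifies which steps are ready at each profile. It takes one of four forms.

\paragraph{Plain.} Every object has a title. The steps are the cycles, swaps, and splits.

\paragraph{Brokered exchange.} One object $a$ has no title. All others are owned, and there are at least three owners. An agent $m$ who owns nothing is the \textbf{broker}. The steps are the cycles, where $a$ counts as owned by $m$ and $m$'s favourite is taken in $A\setminus\{a\}$. The owner of that favourite is the \textbf{claimant} of $a$.

\paragraph{Brokered duopoly.} One object $a$ has no title. All others have titles, and only two agents $j$ and $k$ have stakes. A third agent $m$ is the broker. There may also be a fourth agent, the \textbf{deputy}, who is attached to an object $z$ that $j$ and $k$ co-own. The objects other than $a$ and $z$ are divided into nonempty \textbf{sides} $O_j$ and $O_k$, and each owned object is on its owner's side. The broker and the deputy each have their own shares $\beta_x\in(0,1]$ in these objects, with $\beta_x+\beta_y>1$ for $x\in O_j$ and $y\in O_k$.

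The \textbf{arbiter} is the deputy if the broker's favourite in $A\setminus\{a\}$ is $z$, and is the broker otherwise. Let $x$ be the arbiter's favourite in $O_j\cup O_k$. The claimant of $a$ is $j$ if $x\in O_j$ and $k$ if $x\in O_k$. The steps are as follows.
\begin{itemize}
\item[(D1)] Cycles, swaps, and splits, where $a$ counts as owned by the claimant.
\item[(D2)] If just one of $j$ and $k$ ranks $a$ first, and she has a stake in the other's favourite, she gets $a$.
\item[(D3)] If both rank $a$ first, the claimant gets $a$. If the arbiter is the deputy, the broker gets $z$. If the arbiter's share $\beta_x$ is below one and $x$ is now the favourite of the other duopolist, these two split $x$, with share $\beta_x$ for the arbiter. Otherwise the arbiter gets $x$.
\end{itemize}

\paragraph{Braid.} There are three agents and no titles. Each agent brokers a different object and is \textbf{eligible} for the other two. If the broker of $a$ has favourite $x$ in $A\setminus\{a\}$, the claimant of $a$ is the agent who brokers neither $a$ nor $x$. Every step serves all three agents. An eligible agent who ranks an object first gets it, provided that she is its claimant or the other eligible agent does not rank it first. The other two agents are handed the remaining objects so that neither has the one she brokers, and they exchange if both gain. If instead everyone ranks first the object she brokers, everyone gets it.

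\bigskip
We identify a step with the lotteries it assigns together with the object it splits, if any. A \textbf{history} is a sequence of steps, each of which is ready at some profile when its turn comes. A \textbf{trading hierarchy} names a charter after each history that leaves a nonempty integral market, and a monarch after each history that leaves a non-integral one. Some step is always ready (Appendix~\ref{app:suff}), and several may be. The hierarchy is \textbf{consistent} if, from each history and at each profile, all ways of choosing among ready steps lead to the same allocation. It then induces a mechanism.

Consistency plays the role of the rules on persistence of rights in P\'apai (2000) and Pycia and \"Unver (2017). The following examples show that the new features of charters do occur in consistent hierarchies.

\begin{ex}[Several partners]
Agent 1 co-owns $a$ with agent 2 and $b$ with agent 3, with share $2/3$ in each, and she owns $c$. Exactly one step is ready at each profile, so following it with a serial dictatorship gives a consistent hierarchy. If everyone reports $\pr{a,b,c}$, agents 1 and 2 exhaust $a$ and $b$. Agent 3 receives none of the object she co-owns.
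\end{ex}

\begin{ex}[A broker who shares]\label{ex:share}
Agent $j$ owns $b$, agent $k$ owns $c$, and $m$ brokers $a$, with $\beta_b=\beta\in(0,1]$ and $\beta_c=1$. After $j$ gets $a$, agent $k$ owns $c$, and the title to $b$ gives $\beta$ to $m$ and the rest to $k$. After $k$ gets $a$, agent $j$ owns $b$ and $m$ owns $c$. After either duopolist gets her own object, the other owns what is left. Going through the nine pairs of favourites of $j$ and $k$ confirms consistency. If everyone reports $\pr{a,b,c}$, then $j$ gets $a$ and the broker receives $\beta b+(1-\beta)c$.
\end{ex}

\begin{ex}[A deputy]
Agents $j$ and $k$ co-own $z$, $b$, and $c$ equally. Agent $m$ brokers $a$, and a deputy $d$ is attached to $z$. Let $O_j=\{b\}$ and $O_k=\{c\}$, and let all shares $\beta_x$ be one. After $j$ gets $a$, use Example~\ref{ex:share} with $\beta=1$, where $m$ owns $b$, $k$ owns $c$, and $d$ brokers $z$. After $k$ gets $a$, do the same with $j$ owning $b$ and $m$ owning $c$. Whenever a ready step gives $a$ to a duopolist and also serves others, the corresponding continuation gives those others the same objects, and we go on as it does. Any other step is the only one ready, and we follow it with a serial dictatorship. In this hierarchy, when everyone ranks $a$ first, its recipient depends on the reports of both $m$ and $d$.
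\end{ex}

\subsection{Characterizations}

Fix an integral market with $n\geq3$.

\begin{thm}\label{thm:neutral}
A mechanism is unambiguously efficient, strategy-proof, non-bossy, and neutral if and only if it is a hierarchy of monarchies and diarchies. The same is true with bilateral efficiency in place of unambiguous efficiency.
\end{thm}

\begin{thm}\label{thm:main}
A mechanism is unambiguously efficient, strategy-proof, and non-bossy if and only if it is induced by a consistent trading hierarchy. The same is true with bilateral efficiency in place of unambiguous efficiency.
\end{thm}

The first corollary is the random counterpart of P\'apai's theorem.

\begin{cor}\label{cor:bi}
A mechanism is unambiguously efficient, strategy-proof, non-bossy, and boundedly invariant if and only if it is induced by a consistent trading hierarchy whose charters are all plain.
\end{cor}

HMA exhibit an unambiguously efficient allocation in which one agent holds every object. Strategy-proofness and non-bossiness exclude such allocations, with no help from the other axioms.

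\begin{cor}\label{cor:two}
Under an unambiguously efficient, strategy-proof, and non-bossy mechanism, no agent ever holds more than two objects.
\end{cor}

\section{Concluding Remarks}\label{sec:end}

Giving up neutrality and bounded invariance lets a designer distribute rights in many more ways. It gives her no new way to randomize. Randomness always begins with two agents who want the same object, and monarchs follow until the supply is integral again.

We have stated consistency as independence of the order of steps. Replacing it by a short list of inheritance rules would be useful for counting the mechanisms. The characterization under the weaker efficiency notion of Bogomolnaia and Moulin remains open. Our proofs depend on Lemma~\ref{lem:tools}(b), which fails for that notion.

\appendix
\section{Properties of Trading Hierarchies}\label{app:suff}

Fix a strategy-proof mechanism and the reports of all agents but one. Her probability of receiving an object in a set $B$ is the same for all reports that rank $B$ on top, and no report gives more. If this probability is one, she \textbf{secures} $B$. A mechanism \textbf{carries out} a step if it gives the step's participants the step's lotteries whenever the step is ready.

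Given a charter and the reports of the others, call agent $l$ \textbf{decisive} if there are a set of \emph{barred} objects and numbers $\gamma_x\in(0,1]$ for the other objects with the following properties. When her two best unbarred objects are $x$ and $y$, in that order, a step is ready that gives her $\gamma_xx+(1-\gamma_x)y$. This step depends on her report only through $x$ and, if $\gamma_x<1$, through $y$. Finally, $\gamma_x+\gamma_y>1$ for distinct $x$ and $y$.

\begin{lem}\label{lem:menu}
Fix a charter other than a braid, an agent $l$, and the reports of the others. Either some step without $l$ is ready whatever she reports, or $l$ is decisive. In a plain charter nothing is barred. If a strategy-proof mechanism carries out all steps and $l$ secures every object, then $l$ belongs to every pair of co-owners.
\end{lem}

\begin{proof}
Consider a plain charter without co-owners, or a brokered exchange. Let each agent point to the owner of her favourite. Either a cycle avoids $l$, or every path leads to $l$ and any favourite of hers closes a cycle. The only barred object is $a$, for the broker.

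Consider a plain charter with co-owners. By (T), any two pairs of co-owners meet, and every owner is in every pair. Three pairs cannot form a triangle, since the inequalities in (T) would add up to $3>3$. So some agent $p$ is in every pair. Each object that $p$ does not own has exactly one stakeholder other than $p$, its \emph{partner}.

Let $x$ be $p$'s favourite. If $p$ owns $x$, she forms a cycle. Otherwise let $q$ be the partner of $x$ and let $y$ be $q$'s favourite. If $q$ owns $y$, she forms a cycle. If not, $p$ has a stake in $y$. Then $p$ and $q$ split $x$ if $y=x$, and get their favourites by a cycle or a swap if $y\neq x$.

So the first alternative holds unless $l$ is $p$ or $q$. Agent $q$ is decisive, with $\gamma_x=t_x(q)$ and all other $\gamma$ equal to one. Agent $p$ is decisive unless some other agent owns her own favourite, in which case the first alternative holds. Indeed, two objects with $\gamma<1$ for $p$ are the favourites of different partners, so (T) gives the required inequality. An agent who secures everything is $p$ or an owner.

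Finally, consider a brokered duopoly. The claimant does not depend on the duopolists' reports, so the preceding cases apply to them. Let $l$ be another agent. Unless both duopolists rank $a$ first, a step of type (D2), or a cycle, swap, or split based on the titles alone, is ready whatever $l$ reports. Suppose both rank $a$ first. Then (D3) makes the broker decisive, with $a$ barred. It makes the deputy decisive when she is the arbiter, with $a$ and $z$ barred. In either case at most one object on each side has $\gamma<1$. No other report affects (D3).
\end{proof}

\begin{prop}\label{prop:suff}
A consistent trading hierarchy induces an unambiguously efficient, strategy-proof, and non-bossy mechanism. If all its charters are plain, the mechanism is boundedly invariant.
\end{prop}

\begin{proof}
\emph{Efficiency.} We can order the participants of any step so that each receives her best lottery from what her predecessors leave, except that the last two may split their common favourite. In a cycle through a broker, put the broker last. Concatenate these lists, and consider the first place at which another allocation differs. If a single agent stands there, she is worse off. If a splitting pair stands there, either one of them has less of the split object, or both keep their shares of it and one has less of her next choice. That agent is worse off.

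\emph{Strategy-proofness and non-bossiness.} We use induction on the number of agents. By consistency we may begin with any ready step. Fix $l$ and the others' reports. If a step without $l$ is always ready, apply the induction hypothesis. If $l$ is a monarch, both properties are clear. Suppose she is decisive, with best unbarred objects $x$ and $y$. The truth gives her $\gamma_x$ of $x$ and the rest in $y$. No report gives her a barred object. A report with another favourite $x'$ gives her at most $1-\gamma_{x'}<\gamma_x$ of $x$. So the truth dominates. Her lottery also determines the step, and hence the allocation.

In a braid, let agent $r$ broker $x_r$ and let $l=1$. Suppose that agent 2 or 3 ranks first an object other than $x_1$ of which she is the claimant, or that exactly one of them ranks $x_1$ first. That agent gets her favourite whatever 1 reports, and 1 faces a two-person exchange from fixed endowments. If both rank $x_1$ first, agent 1 gets the better of $x_2$ and $x_3$, and this determines the allocation. In all other cases, 1 gets her favourite, and it determines the allocation. This is immediate unless her favourite is $x_1$ and, say, 2 ranks $x_3$ first. Then 2 gets $x_3$. Since 2 is not its claimant, 3 prefers $x_2$ to $x_1$, so 1 and 3 exchange.

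\emph{Bounded invariance.} Let all charters be plain, and let $l$ reorder objects below $a$. If a step without $l$ is always ready, it exhausts $a$ or induction applies. A monarch $l$ either keeps her lottery or takes all of $a$ under both reports. Let $l$ be decisive. If $a$ is her favourite, the step exhausts $a$, in the same way under both reports. Otherwise her two best objects are unchanged, and so is the step.
\end{proof}

\section{Monarchs, Owners, and Co-owners}\label{app:titles}

In this appendix and the next, $\varphi$ is admissible. A change from $P_i$ to $P_i'$ is \textbf{monotone} if no object rises above an object that $i$ holds. Parts (b) and (c) of the next lemma are in HMA; see also Heo and Manjunath (2017).

\begin{lem}\label{lem:tools}
Let $i\neq j$. The following hold at every profile.
\begin{enumerate}
\item If $i$ holds $y$, $j$ holds $x$, and $x\,P_i\,y$, then $x\,P_j\,y$.
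\item If $i$ holds $x$ and $z$, $x\,P_i\,y\,P_i\,z$, and $x\,P_j\,y$, then $j$ does not hold $y$.
\item Monotone changes leave the allocation unchanged.
\end{enumerate}
\end{lem}

\begin{proof}
If (a) fails, the two agents gain by trading. If (b) fails, let $i$ give $j$ a small amount $\varepsilon$ of each of $x$ and $z$ for $2\varepsilon$ of $y$. Each gains probability on some upper contour set, so neither is worse off.

For (c), let $\pi_i$ and $\pi_i'$ be the old and new lotteries. Let $U$ be an upper contour set of $P_i'$ with $\pi_i(U)<1$. Let $x$ be the best object outside $U$ that $i$ holds, and let $V=\{y:y\,P_i\,x\}$. Then $U\subseteq V$ and $\pi_i(U)=\pi_i(V)$. So $\pi_i'(U)\le\pi_i'(V)\le\pi_i(V)=\pi_i(U)$. Strategy-proofness at $P_i'$ now gives $\pi_i'=\pi_i$, and non-bossiness applies.
\end{proof}

Part (a) has two consequences in an integral market. First,
\begin{equation}\label{eq:pair}
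\text{if two agents report $\pr{x,y}$ and $\pr{y,x}$ and both secure $\{x,y\}$, they get their favourites.}
\end{equation}
Second, suppose the agents in $S$ rank a set $B$ of $|S|$ objects on top, and the others rank $B$ at the bottom. Then $S$ receives exactly $B$. Fixing the reports of either group gives an admissible mechanism for the other. For $S=\{j\}$ and $B=\{x\}$, we write $\varphi^{j,x}$ for the mechanism on $N\setminus\{j\}$ and $A\setminus\{x\}$. By (c), \emph{whenever $j$ gets $x$, the others receive what $\varphi^{j,x}$ gives them at their rankings of $A\setminus\{x\}$.}

Let $D_a$ be the set of profiles at which everyone ranks $a$ first. An \textbf{edge} for $a$ is a pair $(P,P')$ in $D_a$ such that $a$ is distributed differently at the two profiles, and they differ only in that one agent $i$ interchanges two adjacent objects. We call $i$ the \textbf{pivot} and name the objects so that $b\,P_i\,c$. A \textbf{loser} has less of $a$ at $P'$ than at $P$, and a \textbf{gainer} has more. Both are \textbf{affected}. Reversing an edge interchanges $b$ with $c$ and losers with gainers.

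\begin{lem}\label{lem:top}
The following hold in $D_a$.
\begin{enumerate}
\item An agent who holds $a$ and $z$ has the whole supply of each object that she ranks between them. In an integral market, a holder of $a$ therefore holds at most $a$ and her second choice.
\item If two holders of $a$ have the same second choice $b$, then $s_a=s_b=1$ and they exhaust both objects.
\item A holder of $a$ obtains the whole supply of any $x\neq a$ by ranking $x$ first.
\item On an edge, the pivot is unaffected, holds $b$ at $P$, and holds $c$ at $P'$. A loser can obtain the whole supply of $b$ at $P'$, and a gainer that of $c$ at $P$. If an affected agent changes her report at both ends, keeping $a$ first, her two shares of $a$ are unchanged and the pair remains an edge.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:tools}(b). In (b), if one of the two holds an object below $b$, she has all of $b$. The other then holds an object below $b$ and also has all of $b$, which is impossible. So both hold only $a$ and $b$.

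For (c), by (a) the report $\pr{a,x}$ gives her at least $s_x$ of $\{a,x\}$, and hence so does $\pr{x,a}$. If she holds $a$ under the latter report, nobody else holds $x$, by Lemma~\ref{lem:tools}(a). If she does not, she has $s_x$ of $x$.

The first and last claims of (d) follow from strategy-proofness and Lemma~\ref{lem:tools}(c). A loser holds $a$ at $P$, so she obtains all of $b$ there by ranking it first. The pivot's interchange is then monotone, so the same report obtains all of $b$ at $P'$.
\end{proof}

By (d), we can switch affected agents one at a time to a given report until all the agents then affected have it.

\begin{lem}\label{lem:monarch}
In a non-integral market, some agent receives her best lottery at every profile.
\end{lem}

\begin{proof}
Let $s_a<1$, and suppose there is an edge for $a$. Let all affected agents report $\pr{a,b}$. At $P'$, a gainer holds $a$, and so holds $b$ by Lemma~\ref{lem:top}(a). By Lemma~\ref{lem:top}(b), a loser does not hold $a$ there. By Lemma~\ref{lem:top}(d) she has all of $b$, a contradiction.

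So the distribution of $a$ is constant on $D_a$, and by Lemma~\ref{lem:top}(b) it has a single holder $j_a$. For the others, lowering $a$ is monotone. Hence, by Lemma~\ref{lem:top}(a), $j_a$ receives her best lottery whenever she ranks $a$ first. If also $s_{a'}<1$, then $j_a=j_{a'}$. Otherwise the reports $\pr{a,a'}$ and $\pr{a',a}$ would give them more than the supply of $a'$. Call this agent $j$.

Now let $s_c=1$. Agent $j$ always secures $\{a,c\}$, so she holds $c$ throughout $D_c$. Suppose that she shares it at some profile there. Switch her to $\pr{c,a}$, and then switch another holder of $c$ to $\pr{c,a}$. Both now hold $c$, contrary to Lemma~\ref{lem:top}(b). So $j$ gets $c$ on $D_c$, and hence whenever she ranks it first.
\end{proof}

From here until Appendix~\ref{app:final}, the market is integral.

\begin{lem}\label{lem:key}
If $a$ is shared at some profile in $D_a$, then its distribution is constant on $D_a$ and it has exactly two holders.
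\end{lem}

\begin{proof}
\emph{Step 1: on an edge with $P_i=\pr{a,b,c}$, object $a$ is shared at neither end.} Suppose otherwise. Call an affected agent \emph{partial} if one of her two shares of $a$ lies strictly between zero and one. An edge has a partial agent exactly when $a$ is shared at one of its ends. By Lemma~\ref{lem:top}(d), we may assume that all partial agents report $\pr{a,b,c}$.

Suppose $a$ is shared at $P$. All affected holders at $P$ are then partial. Since $i$ holds $b$, Lemma~\ref{lem:top}(b) allows only one of them, the loser $j$. So some unaffected agent holds $a$ at both ends. A gainer $k$ is therefore partial, and holds $b$ at $P'$. Since $j$ secures $b$ at $P'$ but does not get it, she holds $a$. Then $j$ and $k$ exhaust $a$, a contradiction.

Thus some $j$ gets $a$ at $P$, and $a$ is shared at $P'$. The holders at $P'$ are partial, so there are two of them and they exhaust $a$ and $b$. A gainer secures $c$ at $P$, so she holds only $b$ and $c$ there. Since $i$ holds $b$, there is just one gainer $k$, and she holds $c$ at $P$. By Lemma~\ref{lem:tools}(b), $i$ holds nothing below $c$. Hence $i$, $j$, and $k$ receive exactly $a$, $b$, and $c$ at both ends. Letting the others move these objects to the bottom, we may assume that $n=3$.

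Write $f(xyz)$ for the distribution of $a$ when $i,j,k$ have second choices $x,y,z$. We have $f(bbb)=(0,1,0)$ and $f(cbb)=(0,1-\kappa,\kappa)$, with $0<\kappa<1$. When $i$ switches from $b$ to $c$, the change in $f_j$ is independent of $j$'s report and the change in $f_k$ is independent of $k$'s. The two changes sum to zero, so they are always $-\kappa$ and $\kappa$. Now $f_j(bcb)=1$, so $f_k(bcc)=f_k(bcb)=0$ and $f_k(ccc)=\kappa$. At $ccc$ the pivot holds $c$, so $f_j(ccc)=0$ by Lemma~\ref{lem:top}(b). Thus $f_j(bcc)=\kappa$, and $j$ holds $c$ at $bcc$. But there the gainer $k$ secures $c$ and holds no $a$, so she gets $c$. This is a contradiction.

\emph{Step 2.} Let $a$ be shared at $P\in D_a$. No holder of $a$ can change its distribution within $D_a$. Step 1 covers an interchange of her second and third choices, and lower interchanges are monotone. Giving all holders the same second choice shows that there are exactly two.

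Now let another agent demote an object $b\neq a$ by one place. First let both holders rank $b$ second. They exhaust $b$, so the demotion is monotone. After it, let the holders return to their reports. The distribution of $a$ has not changed. Adjacent interchanges connect $D_a$, so the distribution is constant.
\end{proof}

If the distribution of $a$ is constant on $D_a$, we take it as the title to $a$. Otherwise $a$ is \textbf{brokered}. If $a$ is not co-owned, let $w_a(P)$ be the agent who gets $a$ once everyone has moved it to the top of her ranking in $P$. By Lemma~\ref{lem:tools}(c), $w_a(P)$ secures $a$ at $P$. She remains $w_a$ if she changes her own report.

\begin{lem}\label{lem:titles}
The titles satisfy \textup{(T)}, and $\varphi$ carries out all cycles, swaps, and splits.
\end{lem}

\begin{proof}
Splits, and cycles of one agent, follow from Lemma~\ref{lem:top}(a) and Lemma~\ref{lem:tools}(c).

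Let $p$ and $q$ co-own $x$. By reporting $\pr{x,y}$ they exhaust $y$, whatever the others report. So if $y$ has a title, one of them has a stake in it. Suppose $p$ co-owns $y$ with $q'\ne q$. Let $q$ report $\pr{x,y}$ and $q'$ report $\pr{y,x}$. Then $p$ receives $t_x(p)$ of $x$ by reporting $\pr{x,y}$ and $1-t_y(p)$ by reporting $\pr{y,x}$, with the rest in $y$. Her choice changes $q$'s lottery. By non-bossiness and strategy-proofness, $t_x(p)>1-t_y(p)$.

In a swap, let $x$ and $y$ be the favourites of $p$ and $q$. Let $p$ report $\pr{x,y}$ and everyone else $\pr{y,x}$. Each of $p$ and $q$ secures $\{x,y\}$ by copying the other's report. By \eqref{eq:pair} they get their favourites. The others' rankings of the remaining objects were arbitrary, so monotone changes lead to every profile at which the swap is ready.

For cycles we use induction on length. Let $p$'s favourite $x$ be owned by $q\ne p$, whose favourite is $y$. By ranking $y$ first, $p$ closes a shorter cycle without $q$. So $p$ secures $y$ whatever $q$ reports, and $q$ secures $x$. Let them report $\pr{x,y}$ and $\pr{y,x}$, apply \eqref{eq:pair}, and return to their reports by monotone changes.
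\end{proof}

\section{Brokers}\label{app:brokers}

This appendix, which Theorem~\ref{thm:neutral} does not need, proves the following.

\begin{prop}\label{prop:charter}
There is a charter with the titles of $\varphi$ in which the claimant of each brokered object $a$ is $w_a$, and $\varphi$ carries out all of its steps.
\end{prop}

If nothing is brokered, this is Lemma~\ref{lem:titles}. That covers $n\le2$. We argue by induction, and assume the proposition for smaller markets throughout.

\subsection{Edges of a brokered object}

Let $a$ be brokered. By Lemma~\ref{lem:key}, an edge $(P,P')$ for $a$ has one loser $j=w_a(P)$ and one gainer $k=w_a(P')$.

\begin{lem}\label{lem:edge}
On such an edge the following hold.
\begin{enumerate}
\item At $P$, agent $k$ secures $c$ but not $b$.
\item Let $z\neq a$ and $z\,P_i\,b$, and let $m\neq j$ secure $z$ at $P$. If $m$ reports $\pr{a,b,z}$, she holds only $b$ and $z$, and the allocation is the same under $P_i$ and $P_i'$. In particular, $m\ne k$.
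\item In $\varphi^{j,a}$ too, $k$ secures $c$ but not $b$ at $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:top}(d), since $i$ still holds $b$ when $k$ reports $\pr{a,b}$. In (b), $m\neq i$ because $i$ holds $b$. Under the new report $m$ holds only $b$ and $z$. If she holds $z$, then $i$ holds no $b$, by Lemma~\ref{lem:tools}(a). Otherwise $m$ gets $b$. Either way $i$'s interchange is monotone.

For (c), let everyone except $i$, $j$, and $k$ move $a$ to the bottom. This is monotone at both ends. Under $P_i'$, the report $\pr{c,a}$ gives $k$ only $a$ and $c$. As in (b), it leaves $i$ no $c$. So $k$ secures $\{a,c\}$ under $P_i$ as well.

Now let $k$ report $\pr{a,b}$ or $\pr{a,c}$. Under $P_i'$ nothing changes. Under $P_i$ neither $k$ nor $i$ holds $a$, by strategy-proofness, so $j$ gets it by Lemma~\ref{lem:tools}(a). The two allocations differ, so $i$ holds $b$ under $P_i$. With $\pr{a,c}$, agent $k$ gets $c$.
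\end{proof}

Call an agent \textbf{pivotal} at $P\in D_a$ if she can change $w_a$ by changing her report.

\begin{lem}\label{lem:stake}
Let $P\in D_a$ and $z\neq a$.
\begin{enumerate}
\item If $l$ is pivotal at $P$ and $j=w_a(P)$, then $l$ holds no $a$, whatever $l$ and $j$ report.
\item If $z$ is not co-owned, then $w_z(P)$ is not pivotal at $P$.
\item If $p$ and $q$ co-own $z$, then $w_a(P)\in\{p,q\}$ and neither is pivotal.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take any report of $j$ and move $a$ to its top. Then $j$ still gets $a$, so no report gives $l$ any of it. Let $l$ switch, keeping $a$ first, so that $j$ does not get $a$. It is now monotone for $j$ to lower $a$ again. So $l$ holds no $a$ while ranking it first, and hence under any report.

(b) Suppose $l=w_z(P)$ is pivotal. We may assume that she reports $\pr{a,z}$. Let $j=w_a(P)$ move $z$ to the top. This does not change $w_z$, so $l$ still secures $z$. But $j$ gets $z$, by Lemma~\ref{lem:top}(c). So $l$ gets $a$, contrary to (a).

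(c) Let both report $\pr{a,z}$. One of them, say $p$, gets $a$. Otherwise it would be monotone for both to switch to $\pr{z,a}$, where they exhaust $a$. Agent $q$ holds $a$ when both report $\pr{z,a}$, so by (a) she is not pivotal. Changing first her report and then $p$'s shows that $w_a=p$ whatever the two report.
\end{proof}

Let $D_{az}$ be the set of profiles at which every ranking begins $\pr{a,z}$. The rest of a ranking is its \textbf{tail}.

\begin{lem}\label{lem:second}
If $z$ is shared at some profile in $D_{az}$, then $w_a$ is constant on $D_{az}$.
\end{lem}

\begin{proof}
Let $z$ be shared at $P\in D_{az}$, and let $j=w_a(P)$. By Lemma~\ref{lem:key}, the holders of $z$ are its co-owners in $\varphi^{j,a}$. They remain its holders in $D_{az}$ as long as $j$ gets $a$, and each also holds her third choice. We first show:
\begin{quote}
$(*)$ If $c$ is the third choice of a holder of $z$, and another agent moves $c$ to third place, then $w_a$ does not change.
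\end{quote}
Otherwise, raising $c$ one place at a time gives an edge with loser $j$. By Lemma~\ref{lem:edge}(c), its gainer secures $c$ in $\varphi^{j,a}$, but not every object. By Lemma~\ref{lem:top}(c) she is not a holder of $z$, since the object she fails to secure lies in a tail. So the holders split $z$ whatever she reports, and she cannot secure $c$. This proves $(*)$.

Next, a holder of $z$ cannot change $w_a$ within $D_{az}$. Let $p$ and $q$ be the holders at $P$, and suppose $w_a(P_p',P_{-p})=k\ne j$. Agent $p$ keeps her share of $z$, so she shares it there with some $q'$. Let $b$ and $c$ be the third choices of $q$ and $q'$. By $(*)$ we may assume that $P_p=\pr{a,z,b}$ and $P_p'=\pr{a,z,c}$. The change is not monotone, so $b\neq c$ and $q\neq q'$.

Let $P_q'$ move $c$ to third place. By $(*)$, the holders of $z$ under $(P_p',P_q')$ are $p$ and $q'$. Under $(P_p,P_q')$, strategy-proofness gives $p$ the share she has under $(P_p',P_q')$, and gives $q$ the share she has at $P$. So the holders are $p$ and $q$. By $(*)$ they remain so when $p$ moves $c$ to third place. From there, $P_p'$ is a monotone change. So $q=q'$, a contradiction.

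Finally, let another agent demote an object $b$ by one place in her tail. Let both holders first rank $b$ third, so that the demotion is monotone, and then return to their reports. This leaves $w_a$ unchanged.
\end{proof}

\subsection{Markets without co-owners}

In this subsection no object is co-owned.

\begin{lem}\label{lem:deep}
On every edge, $b$ is the pivot's second choice at $P$.
\end{lem}

\begin{proof}
Call an edge for $a$ \emph{deep} if $P_i$ ranks some $z$ between $a$ and $b$.

\emph{Step 1: choosing a deep edge.} On a deep edge, $w_z(P)\neq w_z(P')$. Suppose both equal $l$. Reversing the edge if necessary, we have $l\ne j$. By Lemma~\ref{lem:edge}(b), $l$ can make $w_a$ the same at both ends. So she is pivotal at one of them, contrary to Lemma~\ref{lem:stake}(b).

Hence moving $z$ to the top of all rankings gives a deep edge for $z$ in $D_{za}$. Moving $a$ back to the top then gives one for $a$ in $D_{az}$. In the same way, every edge for $a$ in $D_{az}$ has a \emph{twin} for $z$ in $D_{za}$ with the same tails, and conversely.

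Suppose there is a deep edge, and take one with $b$ as high as possible in $P_i$. We may assume it lies in $D_{az}$. By Lemma~\ref{lem:second}, one agent gets $z$ at each end, and she is not $i$. If $i$ ranked another object between $z$ and $b$, moving $z$ to the bottom would give a deep edge with $b$ higher. So $P_i=\pr{a,z,b,c}$.

Fix a tail $R$ that begins with $b,c$. Keeping $i$'s two reports fixed, choose the edge in $D_{az}$ so that as many other agents as possible have tail $R$. By Lemma~\ref{lem:top}(d), the losers and gainers of the edge and of its twin have tail $R$.

\emph{Step 2: at $P$, agents $i$ and $k$ exhaust $b$ and $c$; at $P'$, agent $j$ gets $b$ and $i$ gets $c$.} At $P$, agent $k$ secures $c$ and, by Lemma~\ref{lem:edge}(b), does not get $z$. So she holds only $b$ and $c$. She holds $c$, since $i$ holds $b$. By Lemma~\ref{lem:tools}(b), $i$ holds only $b$ and $c$, and this remains true at $P'$. There $j$ secures $b$ and does not get $z$, so she gets $b$. The same statements hold for the twin, with its own loser and gainer.

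\emph{Step 3: the agent $m$ who gets $z$ at $P$ also gets it at $P'$.} Note that $m\notin\{i,j,k\}$. Suppose the claim fails. Switch $m$'s tail to $R$, which is monotone at $P$, and let $P''$ be the result of this switch at $P'$. By Lemma~\ref{lem:edge}(b), $m$ secures $\{b,z\}$ at $P'$. So at $P''$ she gets $b$, and $i$ gets $c$. Thus $P''\neq P'$, and by our choice of edge $j$ gets $a$ at $P''$.

So $\varphi^{i,c}$ gives $a$ to different agents at two profiles at which all rankings begin $\pr{a,z}$. By the induction hypothesis, $z$ is the object of a deputy in $\varphi^{i,c}$, and is co-owned there. But at the second end of the twin, $i$ gets $c$, everyone ranks $z$ first, and one agent gets it. This contradiction proves the claim. Changes in $m$'s tail are therefore monotone at both ends, so her tail is $R$.

\emph{Step 4.} Let $m$ report $\pr{a,c,z}$. By Lemma~\ref{lem:edge}(b) for the reversed edge, the allocation $\rho$ is the same under $P_i$ and $P_i'$, and $m$ holds only $c$ and $z$. Agent $j$ does not get $a$ in $\rho$. Otherwise, under $P_i'$, the change by $m$ from $\pr{a,z,c}$ to $\pr{a,c,z}$ would be an edge with gainer $j$. Then $j$ would secure $c$ when $m$ reports $\pr{a,z,c}$. But with that report $i$'s interchange is still an edge with loser $j$, so this contradicts Lemma~\ref{lem:edge}(a).

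Thus $\rho$ persists when $j$ interchanges $a$ and $z$. Let $P^*$ be $P$ with this one interchange. We have shown that at $P^*$ agent $m$ secures $\{c,z\}$ and can obtain no $a$. Since $j$ gets $z$ there, $m$ holds only $b$ and $c$.

The agent $w_z(P)=w_z(P^*)$ secures $z$, so she gets $a$ or $z$ at $P$ and holds only these at $P^*$. She must be $j$. The symmetric argument, with the report $\pr{a,b,z}$, shows that $m$ holds neither $a$ nor $z$ when $k$ interchanges them at $P'$. So $w_z(P')=k$.

By Step 2, $i$ and $k$ therefore exhaust $b$ and $c$ at the first end of the twin. There $j$ gets $z$, so it is monotone for all the others to put $a$ back on top. This gives $P^*$, where $m$ holds $b$ or $c$, a contradiction.
\end{proof}

So on $D_a$ the agent $w_a$ depends only on second choices. Write $T(x,y)$ for the value of $w_x$ on $D_{xy}$.

\begin{lem}\label{lem:broker}
For each brokered $a$ there is an agent $i_a$ with the following property. If her favourite in $A\setminus\{a\}$ is $x$, then $w_a=T(a,x)=T(x,a)$. If moreover $w_a$ ranks $a$ first, then $i_a$ holds $x$.
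\end{lem}

\begin{proof}
Let $o(x)=T(x,a)$. On $D_a$ we have $w_x=o(x)$. So $o(x)$ secures $x$ there and, by Lemma~\ref{lem:stake}(b), is never pivotal. On any edge the loser is $o(b)$. Otherwise $o(b)$ would get $b$ by reporting $\pr{a,b}$, which would make $w_a$ the same at both ends. Likewise the gainer is $o(c)$. Hence, if an agent is pivotal, each second choice $x$ of hers gives $w_a=o(x)$.

Let $i$ be pivotal at $P$, and let $m\ne i$ have second choice $y$. Let $F(\cdot,\cdot)$ give $w_a$ as a function of their two second choices, so that $F(\cdot,y)=o$. Suppose some $F(b,\cdot)$ is not constant. Then it equals $o$, and $o(b)=o(y)$. Choose $c$ with $o(c)\neq o(b)$. Since $F(c,y)\neq o(y)$, the function $F(c,\cdot)$ is constant. So $F(c,b)=F(b,c)=o(c)\neq F(b,b)$.

Let $i$, $m$, and $o(c)$ all report $\pr{a,b,c}$. Then $i$ and $m$ are pivots of edges, so both hold $b$. Agent $o(c)$ holds only $b$ and $c$, and so holds $c$. By Lemma~\ref{lem:tools}(b), all three hold only $b$ and $c$, which is impossible.

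So no report of $m$ changes $F$, and $i$ remains pivotal. Changing one report at a time shows that $w_a=o(x)$ throughout $D_a$, where $x$ is $i$'s second choice. For the last claim, a suitable third choice makes $i$ the pivot of an edge, so she holds $x$. Her share of $x$ does not depend on that choice, and lowering $a$ is monotone for everyone but $w_a$.
\end{proof}

By Lemma~\ref{lem:stake}(b), $i_a$ owns nothing. Being always pivotal, she is never $w_a$.

\paragraph{Several brokered objects.} Let $a$ and $x$ be brokered, and let $j=T(a,x)$. Take any $y$ with $T(x,y)\ne j$. Let $j$ rank $a$ first and everyone else, including $i_x$, report $\pr{x,y}$. Then $T(x,y)$ gets $x$, while $i_a$ holds it. So $T(x,y)=i_a$. Thus, for any two brokered objects,
\begin{equation}\label{eq:range}
\text{the range of $w_x$ is }\{T(a,x),\,i_a\},\qquad\text{and}\qquad i_a\neq i_x .
\end{equation}
Since $T(y,x)=i_a$ owns nothing, $y$ is brokered too. Applying \eqref{eq:range} to $y$ and $x$ gives $i_y=j$. So the range of $w_a$ is $\{i_x,i_y\}$. A fourth object $v$ cannot be owned, since its owner $T(v,a)=T(a,v)$ would be $i_x$ or $i_y$. Nor can it be brokered, since by \eqref{eq:range} $i_v$ would be one of them and differ from both. So $n=3$, and $w_a$ is the claimant of a braid.

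We check the steps. Write $i=i_a$ and $k=i_x$, and recall that $j=i_y$. Suppose $j$ ranks $a$ first. If she is the claimant, she gets it. Suppose $k$ is the claimant and has another favourite. Let $i$ move $a$ to the top. Then $k$ gets her favourite by Lemma~\ref{lem:top}(c), and $i$ holds no $a$ by Lemma~\ref{lem:stake}(a). So $j$ gets $a$, and does so also when $i$ lowers it again.

If $j$ ranks $a$ first and the other two report $\pr{x,y}$, then $i$ is the claimant of $x$. If they report $\pr{y,x}$, then $k$ is the claimant of $y$. So $i$ owns $x$ and $k$ owns $y$ in $\varphi^{j,a}$, as required. Finally, suppose everyone ranks first the object she brokers. Any two agents then secure each other's favourites, so \eqref{eq:pair} and monotone changes give them their own. Thus $\varphi$ carries out the steps of a braid.

\paragraph{One brokered object and at least three owners.} Let $a$ be the brokered object and $i=i_a$. Then $T(a,b)$ is the owner $j$ of $b$. By Lemmas~\ref{lem:key} and~\ref{lem:broker}, $i$ has a stake in $b$ in $\varphi^{j,a}$. Suppose she co-owns it there with $q$. Take an object $c$ whose owner is neither $j$ nor $q$, and let everyone report $\pr{a,b,c}$. Then $j$, $i$, and $q$ exhaust these three objects, although the owner of $c$ secures it. So $i$ owns $b$ in $\varphi^{j,a}$, and $\varphi$ carries out the two-agent cycles through the broker.

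For longer cycles through the broker, apply the induction in Lemma~\ref{lem:titles} to each owner $q$ in the cycle and her predecessor $p$. When $p$ is the broker, the shorter cycle shows that she can obtain no $a$, so its position in her ranking is irrelevant. Thus $\varphi$ carries out the steps of a brokered exchange.

\subsection{Duopolies}

Two cases remain. In one, nothing is co-owned, one object is brokered, and there are two owners. In the other, some object is co-owned and some object is brokered. In both there are agents $j$ and $k$ with the following properties. Only they have stakes. For each brokered $a$, the range of $w_a$ is $\{j,k\}$, and $w_a$ does not depend on their reports. This follows from Lemma~\ref{lem:broker} in the first case, and from Lemma~\ref{lem:stake}(c) and (T) in the second. Call the other agents \emph{outsiders}.

Fix a brokered $a$. Write $\psi_j=\varphi^{j,a}$ and $\psi_k=\varphi^{k,a}$. Write $w(Q)$ for $w_a$, where $Q$ lists the outsiders' rankings of $A\setminus\{a\}$. We use two facts, and their mirror images.
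\begin{itemize}
\item[(F1)] If $w(Q)=k$, then $k$ secures every object in $\psi_j$ at $Q$.
\item[(F2)] If $w(Q)=j$ and $k$ secures $x$ in $\psi_j$ at $Q$, then $w$ stays equal to $j$ when an outsider moves $x$ to the bottom.
\end{itemize}
For (F1), let the outsiders rank $a$ last, and let $j$ report $\pr{a,x}$ and $k$ report $\pr{x,a}$. Agent $k$ secures $a$. If $j$ has a stake in $x$ or $w_x=j$, then $j$ secures $\{a,x\}$ and \eqref{eq:pair} applies. Otherwise $k$ gets $x$, and $j$ gets $a$ by Lemma~\ref{lem:tools}(a). For (F2), the move is monotone when both duopolists report $\pr{a,x}$.

\paragraph{The broker.} Apply the induction hypothesis to $\psi_j$. If its charter is a braid, either outsider can deny $k$ the object that $k$ brokers, by ranking it first. By (F1), each of them can then force $w=j$.

Suppose it is not a braid. By (F1) and Lemma~\ref{lem:menu}, $k$ is in every pair of co-owners of $\psi_j$. So an outsider with a stake in $x$ keeps $k$ from securing $x$ by ranking it first, and thereby forces $w=j$. Some outsider has a stake. Otherwise $k$ would own everything in $\psi_j$, and (F2) would make $w$ constant.

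The same applies to $\psi_k$. Two different outsiders cannot force opposite values. Hence exactly one outsider $m$ can force a value, neither charter is a braid, and no other outsider has a stake in either. Let $O_j$ and $O_k$ be the sets of objects in which $m$ has a stake in $\psi_j$ and in $\psi_k$. They are nonempty. A favourite of $m$ in $O_j$ forces $w=j$, and one in $O_k$ forces $w=k$, so they are disjoint.

\paragraph{The deputy.} Suppose some $z\neq a$ is on neither side. In $\psi_j$, it is owned by $k$ or is the brokered object of a duopoly of $m$ and $k$. Let $u_j\in\{m,k\}$ be its recipient there when all rank it first. Define $u_k\in\{m,j\}$ likewise. Both depend only on the outsiders other than $m$. Let $m$ rank $z$ first. By (F1), $u_j=m$ implies $w=j$, and $u_k=m$ implies $w=k$. So they are not both $m$.

Suppose neither is $m$. Take $b\in O_j$ and $c\in O_k$. By (F2), the report $\pr{z,b,c}$ of $m$ gives $w=j$, and $\pr{z,c,b}$ gives $w=k$. This is an edge whose gainer secures $z$, contrary to Lemma~\ref{lem:edge}(b). Hence, when $m$ ranks $z$ first,
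\[
w=j\iff u_j=m\iff u_k=j .
\]
Since $m$ owns $z$ in neither mechanism, $u_j$ and $u_k$ are not constant. So $z$ is the unique brokered object of both. They have the same broker $d$, the only agent who can force a value of $u_j$. If either had a deputy, both would, attached to the same object. Agent $m$ would co-own that object in both, contrary to $O_j\cap O_k=\emptyset$. So neither has a deputy.

Agent $k$ owns the objects of $O_k$ in $\psi_j$, and $j$ owns those of $O_j$ in $\psi_k$. So when $m$ ranks $z$ first, the side of $d$'s favourite determines $w$. Thus $w$ is the claimant, with deputy $d$.

\paragraph{Step (D3).} For $x\in O_j$, let the broker's share be her stake in $x$ in $\psi_j$. Let the deputy's share be her share as the broker of $\psi_j$. For $x\in O_k$ use $\psi_k$. Let both duopolists rank $a$ first, and suppose $w=j$.

If the arbiter is $d$, then $k$ holds no $z$ wherever she ranks it. We may assume that she ranks it first in $\psi_j$, and (D3) for $\psi_j$ gives the result.

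Let the arbiter be $m$, with favourite $x$. If $\beta_x=1$ or $x$ is $k$'s second choice, Lemma~\ref{lem:titles} for $\psi_j$ gives the result. Otherwise let $y\ne x$ be $k$'s second choice, and let both duopolists report $\pr{a,y,x}$. By the cases already treated, $m$ secures $\{x,y\}$ by reporting $\pr{y,x}$. When $m$ reports $\pr{x,y}$, agent $k$ secures $\{x,y\}$ in $\psi_j$ as the co-owner of $x$. By \eqref{eq:pair}, $m$ gets $x$ and $k$ gets $y$. Monotone changes in $\psi_j$ restore the original reports.

For the inequality on shares, take $x\in O_j$ and $y\in O_k$. Let $k$ report $\pr{a,x,y}$ and $j$ report $\pr{a,y,x}$. The arbiter receives $\beta_x$ of $x$ by reporting $\pr{x,y}$ and $1-\beta_y$ by reporting $\pr{y,x}$, with the rest in $y$. Her choice changes the recipient of $a$. So $\beta_x>1-\beta_y$, by non-bossiness and strategy-proofness.

\paragraph{The remaining conditions.} Suppose $a'\neq a$ is also brokered. Let $m$ rank $a'$ first and let both duopolists report $\pr{a,a'}$. By (D3), $m$ holds $a'$. Since $w_{a'}$ secures $a'$, she must be the one who gets $a$. So $w_{a'}=w_a$ whenever $m$ ranks $a'$ first. Now $w_{a'}$ is not constant and does not depend on the position of $a'$. Hence $a'=z$, and $w_{a'}$ depends on $d$'s report alone. By symmetry $a'$ also has a deputy, so $w_{a'}$ depends on the reports of two agents. This contradiction shows that only $a$ is brokered.

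If there is a deputy, let $m$ report $\pr{a,z}$, and take $b\in O_j$ and $c\in O_k$. The deputy's change between $\pr{a,z,b,c}$ and $\pr{a,z,c,b}$ is an edge. By Lemma~\ref{lem:edge}(b), applied in both directions, neither duopolist owns $z$. So they co-own it. An object that $k$ owns is still hers in $\psi_j$, so it lies in $O_k$, and likewise for $j$.

The proof of Lemma~\ref{lem:titles} for cycles and swaps needs to change only the reports of stakeholders. These do not affect $w$, so it gives (D1). In (D2), the agent who ranks $a$ first is either the claimant or gets $a$ in a cycle or swap of type (D1). This completes the proof of Proposition~\ref{prop:charter}. \qed

\section{Proofs from Section~\ref{sec:results}}\label{app:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:suff}, it suffices to show that every admissible $\varphi$, on any market, is induced by a consistent hierarchy. We use induction on $n$. Begin with the monarch of Lemma~\ref{lem:monarch} or the charter of Proposition~\ref{prop:charter}. For each step $\sigma$ we need an admissible mechanism on the residual market that agrees with $\varphi$ whenever $\sigma$ is ready.

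If the market is integral and $\sigma$ contains no split, apply the construction of $\varphi^{j,x}$ to one participant at a time. Otherwise, whether $\sigma$ is ready depends only on its participants. Fix reports for them that make it ready, and let the others rank exhausted objects last. This gives an admissible mechanism, and moving exhausted objects to the bottom is monotone. The mechanism does not depend on the reports that we fixed. For a monarch this is non-bossiness. For a step with a split, it is monotone for each participant to move the objects she holds to the top, with the split object first, and to rank the rest in a fixed order.

Continue after each $\sigma$ with a consistent hierarchy that induces this mechanism. Every way of choosing steps then yields $\varphi(P)$.
\end{proof}

Every continuation in this proof is obtained from $\varphi$ in the same way. The agents already served have fixed reports, which we may take to rank the objects they hold on top. The others rank exhausted objects last.

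\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
HMDs have the stated properties, by the theorem of HMA. Let $\varphi$ be admissible and neutral. We show by induction on $n$ that nothing is brokered. This is clear for $n\le2$. For fixed $j$, the mechanisms $\varphi^{j,x}$ are neutral and are relabellings of one another.

Suppose $a$ is brokered. Take an edge whose loser $j$ and gainer $k$ both report $\pr{a,b}$. At $P'$, agent $k$ gets $a$ by Lemma~\ref{lem:key}, and $j$ gets $b$ by Lemma~\ref{lem:top}(d). By the induction hypothesis, $k$ owns $a$ in $\varphi^{j,b}$. Interchanging $a$ and $b$, she owns $b$ in $\varphi^{j,a}$. So she gets $b$ at $P$. But the pivot holds $b$ there, a contradiction.

Continuations on integral markets are neutral as well. Indeed, the agents already served hold none of the remaining objects, so relabelling those objects changes their reports monotonically. The construction above, with Lemma~\ref{lem:titles} in place of Proposition~\ref{prop:charter}, therefore gives a hierarchy with plain charters only. By Proposition~\ref{prop:suff}, $\varphi$ is unambiguously efficient and boundedly invariant. By the theorem of HMA, it is an HMD.
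\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bi}]
Bounded invariance makes the distribution of $a$ constant on $D_a$, and it passes to continuations. So every charter in the construction is plain. The converse is in Proposition~\ref{prop:suff}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
A step in an integral market gives each participant at most two objects. It leaves either no fractional supplies or two that sum to one. In the latter case any two objects have total supply at least one, so the monarch holds at most two. She creates a new fractional supply only by exhausting an old one. So she too leaves none, or two that sum to one.
\end{proof}

\end{document}
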